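# A short proof of topological realization for Borel group and groupoid actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Chen's form of the Becker–Kechris theorem. That theorem realizes a Borel action of a Polish group, or of an open quasi-Polish groupoid, as a continuous action, subject to an upper bound on the topology, and determines which sets can be made open. We show that the new topology is quasi-Polish by listing three conditions that define the space inside $\mathcal P(\mathbb N)$, and checking them with one decreasing sequence of open sets. No games, powerspaces, frame presentations, or theorems on open quotients are needed. We also give short derivations of the main consequences, including the realization theorem for $n$-ary relations.

## 1 Introduction

Becker and Kechris [BK, 5.2.1] proved that every Borel action of a Polish group on a standard Borel space is continuous for some compatible Polish topology. For actions that are already continuous, Sami [S] and Hjorth [H] showed that invariant $\mathbf\Sigma^0_\xi$ sets can be made open without leaving $\mathbf\Sigma^0_\xi$. Lupini [L] extended the Becker–Kechris theorem to open Polish groupoids. Chen [C3, Theorems 3.3.2 and 4.3.2] found a common source for these results, in the setting of de Brecht's quasi-Polish spaces [dB]. Our purpose is to give a simpler proof of Chen's theorem.

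We need some notation to state it; see Sections 2.1 and 3.1 for the remaining definitions. Let $G$ be a groupoid with object space $G_0$ and target map $\tau$, acting on $p:X\to G_0$ via $\alpha(g,x)=gx$. For a group, $G_0$ is a point, $p$ may be ignored, and $\tau^{-1}(p(x))=G$. The **Vaught transform** of $A\subseteq X$ by $U\subseteq G$ is
$$U*A:=\{x\in X\mid g\in U\text{ and }g^{-1}x\in A\text{ for nonmeagerly many }g\in\tau^{-1}(p(x))\}.$$
We write $\mathcal O$ and $\mathcal B$ for the open and the Borel sets. For families of sets $\mathcal V$ and $\mathcal S$, let $\mathcal V\circledast\mathcal S$ consist of the countable unions of sets $U*A$ with $U\in\mathcal V$ and $A\in\mathcal S$. Likewise, let $\mathcal V\otimes\mathcal S$ consist of the countable unions of rectangles $U\times A$.

A quasi-Polish topology on a standard Borel space is **compatible** if its open sets are Borel. (They then generate all Borel sets, by Lusin–Suslin.) A **compatible $\sigma$-topology** is a family $\mathcal S$ of sets, closed under finite intersections and countable unions, such that any countably many of its members lie in a compatible quasi-Polish topology contained in $\mathcal S$. A **realization** of the action is a compatible quasi-Polish topology on $X$ for which $p$ and $\alpha$ are continuous.

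**Theorem 1.1** (Chen). *Let $G$ be an open quasi-Polish groupoid and $p:X\to G_0$ a standard Borel $G$-space. Let $\mathcal S$ be a compatible $\sigma$-topology on $X$ containing $p^{-1}(\mathcal O(G_0))$ and $\mathcal O(G)\circledast\mathcal S$. The following conditions on a Borel set $A\subseteq X$ are equivalent:*

- (i) *$A$ is open in some realization contained in $\mathcal S$.*
- (ii) *$A\in\mathcal O(G)\circledast\mathcal S$.*
- (iii) *$\alpha^{-1}(A)\in\mathcal O(G)\otimes\mathcal S$.*
- (iv) *$\alpha^{-1}(A)\in\mathcal O(G)\otimes(\mathcal O(G)\circledast\mathcal S)$.*

*When $G$ is a Polish group, they are also equivalent to:*

- (v) *$A\in\mathcal B(G)\circledast\mathcal S$.*
- (vi) *$\alpha^{-1}(A)\in\mathcal B(G)\otimes\mathcal S$.*
- (vii) *There is a countable subfamily of $\mathcal S$ such that each translate $gA$ is a union of sets from it.*

*Every invariant set in $\mathcal S$ satisfies these conditions. Any countably many sets satisfying them are open in a single realization contained in $\mathcal S$.*

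### 1.1 Earlier proofs

Since [BK], the candidate topology has been the one generated by the Vaught transforms of a sufficiently rich countable family. The difficulty is to show that it is complete. Becker and Kechris do this with the strong Choquet game. Hjorth's short argument starts from a continuous group action, and treats $\mathcal S=\mathbf\Sigma^0_\xi$.

Chen's proof of Theorem 1.1 rests on a Baire-categorical version of Sierpiński's theorem on open images [C3, 2.7.5], developed in [C3, §§2.3–2.7]. The category quantifier is identified with a section of a fiberwise lower powerspace, and then with a support on which $\alpha$ becomes an open map. Baire category on the support is compared with Baire category in a coarser fiberwise topology. Finally, de Brecht's theorem on open quotients [dB, Theorem 40] is applied. An algebraic alternative in [C3, §5.3] uses retracts of suplattices and the duality between quasi-Polish spaces and countably presented frames. The more recent realization theorem of [C4] also relies on [C3, 2.7.5].

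### 1.2 Proof strategy: nested open sets

We keep Chen's candidate topology, and Chen's reduction of Theorem 1.1 to the assertion that this topology is quasi-Polish. We replace all of the machinery just described by a direct argument.

Code $x\in X$ by the set of basic open $D\subseteq G\times_{G_0}X$ that contain nonmeagerly many pairs $(g,g^{-1}x)$. Every code obeys three evident $\mathbf\Pi^0_2$ conditions. Conversely, any set obeying them contains a decreasing sequence that shrinks to a pair $(g,y)$, and it is then the code of $gy$.

The ingredients have precedents. Expressing completeness through a sequence of bases goes back to Wicke and Worrell (see [W]), and Michael [M] transfers a related notion of completeness along tri-quotient maps. Our three conditions resemble the description of a Polish space by Cauchy filters in [C1, §5]. The argument that Vaught transforms separate points is that of [BK, 2.6.1].

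### 1.3 Organization of paper

Sections 2 and 3 contain the whole proof of Theorem 1.1, for groups and groupoids at once. Its inputs are the basic facts (2.1.1) and (2.1.2) below and the Baire property of Borel sets. Condition (vii) also uses the Baire property of coanalytic sets. No result of [C3] is assumed.

Section 4 derives the main consequences, and is not needed for Theorem 1.1. Our argument uses points, and we do not reprove the extension of the theory to locales described in [C3, §5].

## 2 Topological preliminaries

### 2.1 Quasi-Polish spaces

A subset of a topological space is $\mathbf\Pi^0_2$ if it is defined by countably many implications "$x\in U\Rightarrow x\in V$" with $U,V$ open. For a countable set $I$, give $\mathcal P(I)$ the topology generated by the sets $\{z\mid i\in z\}$. A space is **quasi-Polish** if it is homeomorphic to a $\mathbf\Pi^0_2$ subspace of such a $\mathcal P(I)$. The Polish spaces are exactly the metrizable quasi-Polish spaces. See [dB] or [C1] for this and for the following two facts.

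**(2.1.1)** Quasi-Polish spaces are $T_0$ and second-countable, so their points and diagonals are $\mathbf\Pi^0_2$. Their countable products and $\mathbf\Pi^0_2$ subspaces are quasi-Polish. Hence fibers and fiber products of continuous maps between them are quasi-Polish. So is the topology generated by quasi-Polish topologies $\mathcal T_0,\mathcal T_1,\dots$ on a set $X$, all containing $\mathcal T_0$, since it is the topology of the diagonal in $\prod_n(X,\mathcal T_n)$.

**(2.1.2)** Quasi-Polish spaces are Baire spaces.

### 2.2 Nested open sets

The next lemma is our substitute for Cantor's intersection theorem.

**Lemma 2.2.1.** *Every quasi-Polish space $P$ has countable open bases $\mathcal D_0,\mathcal D_1,\dots$ such that each sequence $D_0\supseteq D_1\supseteq\cdots$ with $D_n\in\mathcal D_n$ is a neighborhood basis at some point of $P$.*

*Proof.* By splitting the hypothesis of each defining implication into basic open sets, we may take $P$ to be the set of $q\subseteq\mathbb N$ satisfying
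$$s_n\subseteq q\implies\exists t\in T_n\ (t\subseteq q)\qquad(n\in\mathbb N),$$
where $s_n$ is finite and $T_n$ is a family of finite sets. We list each implication infinitely often. For finite $s$, put $[s]:=\{q\in P\mid s\subseteq q\}$. Let $\mathcal D_n$ consist of those sets $D=[s]$ for which
$$D\subseteq[s_n]\implies\exists t\in T_n\ (D\subseteq[t]).$$
This is a basis. Indeed, if $q\in[s]\notin\mathcal D_n$, then $q\in[s_n]$, so $q\in[s\cup t]\in\mathcal D_n$ for some $t\in T_n$.

Given decreasing $D_n\in\mathcal D_n$, put $q:=\{i\mid\exists n\ (D_n\subseteq[\{i\}])\}$. For finite $s$,
$$s\subseteq q\iff D_n\subseteq[s]\text{ for all large }n.$$
Each defining implication occurs with arbitrarily large index, so $q$ satisfies it. Thus $q\in P$. The same equivalence now shows that $q$ lies in every $D_n$, and that every neighborhood of $q$ contains some $D_n$. ∎

## 3 Groupoid actions

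### 3.1 Generalities

A **quasi-Polish groupoid** has quasi-Polish spaces $G$ of morphisms and $G_0$ of objects, with continuous source and target maps $\sigma,\tau:G\to G_0$ and continuous identity, inverse and product operations. The product $gh$ is defined when $\sigma(g)=\tau(h)$. The groupoid is **open** if $\sigma$ is an open map. We fix such a $G$, and a countable open basis $\mathcal U$ for it.

An **action** on $p:X\to G_0$ is a map
$$\alpha:P:=G\times_{G_0}X=\{(g,x)\mid\sigma(g)=p(x)\}\longrightarrow X$$
satisfying $p(gx)=\tau(g)$, $1_{p(x)}x=x$, and $g(hx)=(gh)x$. We speak of a **standard Borel $G$-space** if $X$ is standard Borel and $p,\alpha$ are Borel. We speak of a **quasi-Polish $G$-space** if $X$ is quasi-Polish and $p,\alpha$ are continuous.

A rectangle such as $U\times A$ always means its intersection with the relevant fiber product over $G_0$. Similarly, $UV$ and $UA$ consist of those products that are defined.

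### 3.2 Vaught transforms

We recall three standard identities (cf. [V], [C3, §3.2]). For $D\subseteq P$, put
$$\exists^*D:=\{x\in X\mid(g,g^{-1}x)\in D\text{ for nonmeagerly many }g\in\tau^{-1}(p(x))\},$$
so that $U*A=\exists^*(U\times A)$. Since the meager sets form a $\sigma$-ideal, $\exists^*$ is monotone and preserves countable unions:
$$\exists^*\bigcup_nD_n=\bigcup_n\exists^*D_n.\tag{3.2.1}$$
We have $\alpha(g,g^{-1}x)=x$, and $\tau^{-1}(p(x))$ is a nonempty Baire space. Hence for $B\subseteq X$,
$$\exists^*(D\cap\alpha^{-1}(B))=(\exists^*D)\cap B,\qquad\exists^*\alpha^{-1}(B)=B.\tag{3.2.2}$$
Finally, for open $U\subseteq G$,
$$\alpha^{-1}(U*A)=\bigcup\{V\times(W*A)\mid V,W\in\mathcal U,\ VW\subseteq U\}.\tag{3.2.3}$$
To see this, let $(h,x)\in P$. The map $k\mapsto hk$ is a homeomorphism $\tau^{-1}(p(x))\to\tau^{-1}(p(hx))$. So $hx\in U*A$ iff nonmeagerly many $k\in\tau^{-1}(p(x))$ satisfy $hk\in U$ and $k^{-1}x\in A$. By continuity of the product, $hk\in U$ iff $h\in V$ and $k\in W$ for one of the countably many pairs $V,W$ above. This gives (3.2.3).

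### 3.3 Topological realization

**Theorem 3.3.1** (cf. [C3, 3.3.1, 4.3.1]). *Let $X$ be a standard Borel $G$-space. Let $\mathcal T$ be a compatible quasi-Polish topology on $X$ that makes $p$ continuous and contains $U*A$ whenever $U\in\mathcal O(G)$ and $A\in\mathcal T$. Then the topology $\mathcal T'\subseteq\mathcal T$ generated by these sets $U*A$ is a realization.*

*Proof.* **Continuity.** For $O\subseteq G_0$ we have $p^{-1}(O)=\tau^{-1}(O)*X$, so $p$ is $\mathcal T'$-continuous. The action is $\mathcal T'$-continuous by (3.2.3).

**Separation.** We show that $\mathcal T'$ is $T_0$. Let $x\ne y$. Since $p$ is continuous, we may assume $p(x)=p(y)$. For each $g\in F:=\tau^{-1}(p(x))$, some member of a fixed countable basis for $\mathcal T$ contains exactly one of $g^{-1}x$ and $g^{-1}y$. So, after possibly exchanging $x$ and $y$, there is $A\in\mathcal T$ such that
$$\{g\in F\mid g^{-1}x\in A,\ g^{-1}y\notin A\}$$
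is nonmeager. Being Borel, this set is comeager in $U\cap F\neq\emptyset$ for some open $U\subseteq G$. Then $x\in U*A$ and $y\notin U*A$.

**Completeness.** Give $P$ the quasi-Polish topology coming from $\mathcal O(G)$ and the finer topology $\mathcal T$. Take bases $\mathcal D_n$ for $P$ as in Lemma 2.2.1, and let $\mathcal D:=\bigcup_n\mathcal D_n$. By (3.2.1), the sets $\exists^*D$ for $D\in\mathcal D$ belong to $\mathcal T'$ and generate it. As $\mathcal T'$ is $T_0$, the map
$$e:(X,\mathcal T')\longrightarrow\mathcal P(\mathcal D),\qquad e(x):=\{D\in\mathcal D\mid x\in\exists^*D\}$$
is a topological embedding. For $E\in\mathcal D$, put
$$\widehat E:=\alpha^{-1}(\exists^*E).$$
This set is open in $P$, because the action is $\mathcal T'$-continuous and $\mathcal T'\subseteq\mathcal T$. We claim that $z\subseteq\mathcal D$ belongs to $e(X)$ iff it satisfies the following, for all $D,E\in\mathcal D$ and $n\in\mathbb N$:

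- (a) $z\ne\emptyset$.
- (b) If $D\in z$ and $D\subseteq\widehat E$, then $E\in z$.
- (c) If $D,E\in z$, then some $D'\in z\cap\mathcal D_n$ is contained in $D\cap\widehat E$.

These are countably many implications between open conditions on $z$. So the claim shows that $e(X)$ is $\mathbf\Pi^0_2$, and hence that $\mathcal T'$ is quasi-Polish.

Suppose $z=e(x)$. We apply (3.2.1) and (3.2.2). Condition (a) holds because $x\in\exists^*P$ and $\mathcal D$ covers $P$. In (b), we have $x\in\exists^*D\subseteq\exists^*\widehat E=\exists^*E$. In (c), we have $x\in\exists^*D\cap\exists^*E=\exists^*(D\cap\widehat E)$, and the open set $D\cap\widehat E$ is a countable union of members of $\mathcal D_n$.

Conversely, suppose $z$ satisfies (a)–(c). Enumerate it as $E_0,E_1,\dots$, with repetitions if necessary. Starting from $D_{-1}:=E_0$, use (c) to choose
$$D_n\in z\cap\mathcal D_n\quad\text{with}\quad D_n\subseteq D_{n-1}\cap\widehat{E_n}.$$
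By Lemma 2.2.1, the $D_n$ form a neighborhood basis at some $q\in P$. Put $x:=\alpha(q)$, so that $e(x)=\{E\mid q\in\widehat E\}$. Since $q\in D_n\subseteq\widehat{E_n}$ for every $n$, we have $z\subseteq e(x)$. If $E\in e(x)$, then $\widehat E$ is a neighborhood of $q$, so it contains some $D_n$, and (b) gives $E\in z$. Thus $z=e(x)$. ∎

*Proof of Theorem 1.1.* Continuity and second-countability give (i)⇒(iii). Applying $\exists^*$ gives (iii)⇒(ii), by (3.2.1) and (3.2.2). Formula (3.2.3) gives (ii)⇒(iv), and the hypothesis on $\mathcal S$ gives (iv)⇒(iii). An invariant $A\in\mathcal S$ satisfies (iii), since $\alpha^{-1}(A)=G\times A$.

For (ii)⇒(i) and the last assertion, it suffices to make countably many sets $U_i*A_i$ open, where $U_i\in\mathcal O(G)$ and $A_i\in\mathcal S$. Using compatibility of $\mathcal S$, choose quasi-Polish topologies $\mathcal T_n\subseteq\mathcal S$ with countable bases $\mathcal A_n$ such that:

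- $\mathcal T_0$ contains each $A_i$ and makes $p$ continuous;
- $\mathcal T_{n+1}$ contains $B$ and $U*B$ for all $B\in\mathcal A_n$ and $U\in\mathcal U$.

The topology $\mathcal T$ that they generate is quasi-Polish by (2.1.1), and has the countable basis $\bigcup_n\mathcal A_n$. Hence $\mathcal T\subseteq\mathcal S$, and by (3.2.1), Theorem 3.3.1 applies to $\mathcal T$. The resulting realization $\mathcal T'\subseteq\mathcal S$ contains each $U_i*A_i$.

Now let $G$ be a Polish group. If $U\subseteq G$ has the Baire property, then $U*B=U'*B$ for any open $U'$ that differs from $U$ by a meager set. This gives (v)⇒(ii). The implication (iii)⇒(vi) is trivial, and (vi)⇒(v) follows by applying $\exists^*$. Also (vi)⇒(vii), because $gA$ is the section of $\alpha^{-1}(A)$ at $g^{-1}$.

Finally, let $B_0,B_1,\dots\in\mathcal S$ witness (vii), and put $U_i:=\{g\mid gB_i\subseteq A\}$. Then $\alpha^{-1}(A)=\bigcup_i(U_i\times B_i)$, so $A=\bigcup_i(U_i*B_i)$. Each $U_i$ is coanalytic, hence has the Baire property [K, 21.6]. This gives (ii). ∎

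## 4 Consequences

### 4.1 Change of topology

In a quasi-Polish space, $\mathbf\Sigma^0_1$ is the topology. For $\xi\ge2$, the class $\mathbf\Sigma^0_\xi$ consists of the countable unions of differences of sets from lower classes. Each $\mathbf\Sigma^0_\xi$ is a compatible $\sigma$-topology [dB, Theorem 74], and hence so is the Borel $\sigma$-algebra.

We use the standard bound on category quantifiers ([K, 22.22], [C1, 7.5]): if $f$ is a continuous open map between quasi-Polish spaces and $D$ is $\mathbf\Sigma^0_\xi$, then so is $\{y\mid D\text{ is nonmeager in }f^{-1}(y)\}$. Apply it to the set $\{(g,x)\mid g^{-1}\in U,\ gx\in A\}$ and the projection $P\to X$, which is open because $\sigma$ is. For a quasi-Polish $G$-space, this gives
$$\mathcal O(G)\circledast\mathbf\Sigma^0_\xi(X)\subseteq\mathbf\Sigma^0_\xi(X).\tag{4.1.1}$$
For a standard Borel $G$-space, the same argument with any compatible topology making $p$ continuous gives $\mathcal O(G)\circledast\mathcal B(X)\subseteq\mathcal B(X)$. So Theorem 1.1 applies to both choices of $\mathcal S$.

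Call $A\subseteq X$ **orbitwise open** if $\{h\mid hx\in A\}$ is open in $\sigma^{-1}(p(x))$ for every $x$.

**Corollary 4.1.2.**

- (a) *Every standard Borel $G$-space has a realization. Countably many Borel sets are open in a common realization iff each of them is orbitwise open.*
- (b) *In a quasi-Polish $G$-space $X$, any countably many sets in $\mathcal O(G)\circledast\mathbf\Sigma^0_\xi(X)$ are open in a finer realization contained in $\mathbf\Sigma^0_\xi(X)$. This applies in particular to invariant $\mathbf\Sigma^0_\xi$ sets.*
- (c) *A Borel action of a Polish group by homeomorphisms of a quasi-Polish space is continuous.*

*Proof.* (a) Take $\mathcal S=\mathcal B(X)$. By the Kunugui–Novikov theorem ([K, 28.7]; for bundles, [C2, 8.14]), the Borel subsets of $P$ that are open in each fiber of the projection to $X$ are exactly the members of $\mathcal O(G)\otimes\mathcal B(X)$. So (iii) says that $A$ is orbitwise open.

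(b) Take $\mathcal S=\mathbf\Sigma^0_\xi(X)$, and add a countable basis for $X$ to the given sets.

(c) Let $(B_i)$ be a countable basis, let $A$ be open, and put $U_i:=\{g\mid gB_i\subseteq A\}$. Then $\alpha^{-1}(A)=\bigcup_i(U_i\times B_i)$. Hence $U*A$ is the union of those $B_i$ for which $U\cap U_i^{-1}$ is nonmeager. So Theorem 1.1 applies to $\mathcal S=\mathcal O(X)$, and every $B_i$ satisfies (vii). ∎

### 4.2 Open relations

Write $A\approx B$ if $\{h\in\sigma^{-1}(p(x))\mid hx\in A\mathbin\triangle B\}$ is meager for every $x$. This relation respects countable Boolean operations, and it implies $U*A=U*B$.

**Lemma 4.2.1.** *In a quasi-Polish $G$-space $X$, every $\mathbf\Sigma^0_\xi$ set is $\approx$ to a member of $\mathcal R_\xi:=\mathcal O(G)\circledast\mathbf\Sigma^0_\xi(X)$.*

*Proof.* By Theorem 1.1, $\mathcal R_\xi$ contains the open sets and is closed under finite intersections and countable unions. By induction on $\xi$, it therefore suffices to treat $X\setminus B$, where $B\in\mathcal R_\zeta$ and $\zeta<\xi$. Such a $B$ is orbitwise open. So for $U\in\mathcal U$,
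$$C_U:=\{y\mid Uy\cap B=\emptyset\}=X\setminus(U^{-1}*B)\in\mathbf\Sigma^0_\xi(X).$$
The set $N:=\bigcup_{U\in\mathcal U}(U*C_U)$ lies in $\mathcal R_\xi$ and is disjoint from $B$.

Fix $x$, and let $h\in\sigma^{-1}(p(x))$ lie outside the closure of the relatively open set $\{k\mid kx\in B\}$. Since $hh^{-1}h=h$, there is $U\in\mathcal U$ containing $h$ with $UU^{-1}Ux\cap B=\emptyset$. Then $g^{-1}hx\in C_U$ for every $g\in U$ with $\tau(g)=\tau(h)$, so $hx\in N$. The boundary of an open set is nowhere dense, so $N\approx X\setminus B$. ∎

**Theorem 4.2.2** (cf. [C3, §§3.5, 4.5]). *Let $(X_j,\mathcal S_j)$, for $1\le j\le n$, be as in Theorem 1.1. Put $\mathcal V_j:=\mathcal O(G)\circledast\mathcal S_j$, and let $\mathcal W_j$ consist of the Borel sets that are $\approx$ to a member of $\mathcal V_j$. Let $\alpha$ be the diagonal action on $Y:=X_1\times_{G_0}\dots\times_{G_0}X_n$. For $R\subseteq Y$, the following are equivalent:*

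- (i) *$R$ is open in the fiber product of some realizations $\mathcal T_j\subseteq\mathcal S_j$.*
- (ii) *$R\in\mathcal V_1\otimes\dots\otimes\mathcal V_n$.*
- (iii) *$\alpha^{-1}(R)\in\mathcal O(G)\otimes\mathcal V_1\otimes\dots\otimes\mathcal V_n$.*
- (iv) *$\alpha^{-1}(R)\in\mathcal O(G)\otimes\mathcal W_1\otimes\dots\otimes\mathcal W_n$.*
- (v) *$R\in\mathcal O(G)\circledast(\mathcal W_1\otimes\dots\otimes\mathcal W_n)$.*

*For a group, $\mathcal O(G)$ may be replaced by $\mathcal B(G)$. Countably many such relations, among countably many $G$-spaces, can be made open with one realization of each space.*

*Proof.* Theorem 1.1 gives (i)⇒(ii), and (3.2.3) gives (ii)⇒(iii). The implication (iii)⇒(iv) is trivial, and applying $\exists^*$ gives (iv)⇒(v).

For (v)⇒(i), suppose $A_j\approx B_j\in\mathcal V_j$. A finite union of meager sets is meager, so $\prod_jA_j\approx\prod_jB_j$ in $Y$. Hence $U*\prod_jA_j=U*\prod_jB_j$. Choose realizations contained in the $\mathcal S_j$ that make the $B_j$ open. Then $Y$ is a quasi-Polish $G$-space, and for open $U$ this transform is open by (4.1.1). Countably many such transforms involve only countably many sets in each space, so Theorem 1.1 handles them together.

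For groups, Borel sets $U$ are replaced by open ones as before. ∎

By Lemma 4.2.1, if $\mathcal S_j=\mathbf\Sigma^0_\xi(X_j)$ for a quasi-Polish $G$-space $X_j$, then $\mathcal W_j\supseteq\mathbf\Sigma^0_\xi(X_j)$. So an invariant countable union of $\mathbf\Sigma^0_\xi$ rectangles can be made open by finer realizations within $\mathbf\Sigma^0_\xi$.

If $\mathcal S_j=\mathcal B(X_j)$, then applying the lemma in any realization gives $\mathcal W_j=\mathcal B(X_j)$. This recovers Chen's characterization of the potentially open Borel relations.

### 4.3 Polish realizations

For groups, Hjorth's distance functions [H, 1.16 and 2.1] turn quasi-Polish realizations into Polish ones.

**Theorem 4.3.1** (cf. [S], [H], [C3, §3.6]). *Let $G$ be a Polish group and $\xi\ge2$. The realization in Corollary 4.1.2(b) can be chosen Polish, and also zero-dimensional if $G$ is non-Archimedean.*

*Proof.* By Lemma 4.2.1, it suffices to make countably many sets $U_i*(A_i\setminus B_i)$ open, where $U_i$ is open, $A_i,B_i\in\mathcal R_{\zeta_i}$, and $\zeta_i<\xi$. Apply Corollary 4.1.2(b) to each pair $A_i,B_i$. By (2.1.1), the resulting topologies generate a realization $\mathcal T\supseteq\mathcal O(X)$. It has a countable basis $\mathcal A\subseteq\bigcup_{\zeta<\xi}\mathbf\Sigma^0_\zeta(X)$ containing all the $A_i$ and $B_i$.

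Let $d\le1$ be a compatible right-invariant metric on $G$. If $G$ is non-Archimedean, take its values in $K:=\{0\}\cup\{2^{-n}\mid n\in\mathbb N\}$. For $A\in\mathcal A$ and $g\in G$, put
$$f_{A,g}(x):=d(g,\{h\mid hx\in A\}),\qquad\text{where }d(g,\emptyset):=1.$$
This is $1$-Lipschitz in $g$, and $f_{A,g}(kx)=f_{A,gk}(x)$. For $0<r\le1$,
$$\{f_{A,g}<r\}=\mathrm{Ball}(g,r)^{-1}A=\mathrm{Ball}(g,r)^{-1}*A,$$
which lies in $\mathcal T$ and in $\bigcup_{\zeta<\xi}\mathbf\Sigma^0_\zeta(X)$. Fix a countable dense $\Gamma\subseteq G$ containing $1$. Let $\mathcal T^+$ be the topology induced by
$$f:=(f_{A,g})_{A\in\mathcal A,\,g\in\Gamma}:X\longrightarrow[0,1]^{\mathcal A\times\Gamma}.$$
Then $\mathcal T^+\subseteq\mathbf\Sigma^0_\xi(X)$. Also $\mathcal T\subseteq\mathcal T^+$, since the sets $\mathrm{Ball}(1,r)^{-1}A$ form a basis for $\mathcal T$ by continuity of the action.

It follows that $f$ is injective. So $\mathcal T^+$ is metrizable, and it is zero-dimensional when $d$ takes values in $K$. It also follows that $(X,\mathcal T^+)$ is homeomorphic to the graph of $f$ in $(X,\mathcal T)\times[0,1]^{\mathcal A\times\Gamma}$. This graph is $\mathbf\Pi^0_2$, being defined by the conditions $f_{A,g}(x)<r\Leftrightarrow t_{A,g}<r$ for rational $0<r\le1$. Hence $\mathcal T^+$ is Polish.

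By the Lipschitz property, $(g,x)\mapsto f_{A,g}(x)$ is jointly continuous for $\mathcal T^+$. The identity $f_{A,g}(kx)=f_{A,gk}(x)$ then shows that the action is $\mathcal T^+$-continuous.

Finally, $f_{B_i,1}(hx)>0$ iff $h$ lies outside the closure of the open set $\{k\mid kx\in B_i\}$. So $X\setminus B_i\approx\{f_{B_i,1}>0\}$, and
$$U_i*(A_i\setminus B_i)=U_i*(A_i\cap\{f_{B_i,1}>0\})\in\mathcal T^+.\qquad∎$$

In particular, every realization of a Polish group action has a Polish refinement that is again a realization. Together with Corollary 4.1.2(a), this gives the Becker–Kechris theorem in its original form.
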